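\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\Crt}{\operatorname{Crt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bz}{\mathbf z}
\newcommand{\sE}{\mathsf E}
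\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Annealed complexity with sub-Gaussian disorder]{A Variational Formula for the Annealed Complexity of Spherical $p$-Spin Landscapes with Sub-Gaussian Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $p\ge3$. We determine the annealed complexity of the pure spherical $p$-spin Hamiltonian, at every energy, for i.i.d.\ non-Gaussian couplings. The coupling law must have a bounded lower semicontinuous density, and a log-Laplace transform $\Lambda$ for which $\Lambda(t)/t^2$ has finite limits at $\pm\infty$. Every compactly supported continuous density qualifies, and no Gaussian component is needed. We prove that the exponential growth rate of the expected number of critical points exists and is given by a variational formula that does not involve $N$. The formula optimizes over the localized part of a critical point, which may occupy several polynomial scales at once, and over the law of its delocalized part.

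For symmetric compactly supported laws whose optimal sub-Gaussian constant $\psi_*$ exceeds the variance, we solve the variational problem at all large energies $u$. One coherent block on order $N^{1/p}$ coordinates is optimal. The complexity is then an explicit function of $\psi_*$, equal to
\[
 -\frac{u^2}{2\psi_*}-\frac12\log\Bigl(1-\frac1{\psi_*}\Bigr)+o(1)\qquad(|u|\to\infty).
\]
The main tool is a local limit theorem, accurate at exponential scale, for the $N$-dimensional gradient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question and the answer}

Let $\SN=\{\sigma\in\R^N:\|\sigma\|^2=N\}$ and fix $p\ge3$. Take i.i.d.\ variables $J_I$, $I=(i_1,\dots,i_p)\in[N]^p$, whose law $\mu$ has mean zero and variance one, and put
\[
 H_N(\sigma)=N^{-(p-1)/2}\sum_{I\in[N]^p}J_I\,\sigma_{i_1}\cdots\sigma_{i_p}.
\]
We denote by $\Crt_N(B)$ the number of critical points of $H_N$ on $\SN$ with $H_N/N\in B$. The annealed complexity is the limit of $N^{-1}\log\E\Crt_N(B)$.

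For Gaussian $\mu$, Auffinger, Ben Arous and \v Cern\'y \cite{ABC} expressed this limit through an explicit function $\theta_p$. Kim \cite{Kim} showed that their answer is not universal, even for bounded smooth laws matching any given number of Gaussian moments. One coupling of size $\sqrt N$, or an aligned block of bounded couplings on $N^{1/p}$ coordinates, can create a critical point more cheaply than in the Gaussian model. These constructions give lower bounds only. They leave open whether the non-Gaussian limit exists and what it is. Kim identified two missing ingredients: control of the exact gradient constraint at exponential scale, and a description of all localized contributions. We supply both.

\begin{theorem}[Informal; the non-Gaussian complexity]
Suppose that $\mu$ has a bounded lower semicontinuous density and regular sub-Gaussian tails. There is a continuous function $\Sigma_\mu$, given by a variational formula, such that
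\[
 \lim_{N\to\infty}\frac1N\log\E\Crt_N(B)=\sup_{u\in B}\Sigma_\mu(u)
\]
for every nondegenerate interval $B$. If $\mu$ is symmetric, compactly supported and not sharp sub-Gaussian, then for large $|u|$ the formula reduces to an explicit minimization over one real parameter.
\end{theorem}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:block}. At a point $x=\sigma/\sqrt N$, the couplings fall into three groups.
\begin{enumerate}[label=\textbf{(\Alph*)},leftmargin=2.2em]
\item \emph{Couplings among localized coordinates.} These feel the tail of $\mu$, the whole of $\mu$, or only its variance, according to whether $\sqrt N|x_{i_1}\cdots x_{i_p}|$ is large, of order one, or small. Kim's spike and block are the two simplest cases.
\item \emph{Couplings joining $p-1$ coordinates of order one to a delocalized coordinate.} These put a non-Gaussian field on each delocalized coordinate and change the law of the bulk.
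\item \emph{All other couplings.} These behave as Gaussians, down to the level of the density of the gradient at a single point.
\end{enumerate}

Two recent papers treat couplings with a Gaussian component, to which the Gaussian Kac--Rice formula can be applied conditionally. Chen, Lu and Sen \cite{CLS} obtain the Gaussian complexity when the other component is sharp sub-Gaussian. Kivimae and McKenna \cite{KM} prove that the Gaussian complexity is a lower bound when the other component is subexponential, also for mixed models. To our knowledge, the limit had not been identified for any law for which it differs from the Gaussian one. For Gaussian disorder, typical counts were studied by Subag \cite{Subag}. Universality of the free energy and ground state energy is due to Sawhney and Sellke \cite{SS}.

The closest analogue of our result concerns large deviations of the top eigenvalue of a Wigner matrix. The rate is Gaussian for sharp sub-Gaussian entries \cite{GH} and can be smaller otherwise \cite{AGH}. Cook, Ducatez and Guionnet \cite{CDG} found the general sub-Gaussian answer. We take from \cite{AGH,CDG} the function $\Lambda(t)/t^2$ and the idea of splitting a vector into localized and delocalized parts. Their reduction to spherical integrals is specific to matrices, and a count of critical points requires densities where they need probabilities.

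\subsection{Contributions}

\begin{enumerate}[label=\arabic*.,leftmargin=2.2em]
\item \emph{Existence and identification of the limit.} Theorem~\ref{thm:main} covers all energies and puts no restriction on the location of the critical points.
\item \emph{An explicit non-universal phase.} Theorem~\ref{thm:block} shows that for Kim's bounded laws the coherent block is the optimal mechanism at high energy, and computes its exact contribution.
\item \emph{Gradient slices without a Gaussian component.} A lower semicontinuous density is a mixture of uniform laws. Given the mixing variables, the gradient is log-concave, and this makes its density regular at exponential scale (Lemma~\ref{lem:lip}). We deduce a two-sided local limit theorem (Proposition~\ref{prop:llt}). Small Hessian eigenvalues are removed by a translation inside the slice (Proposition~\ref{prop:det}).
\end{enumerate}

\subsection{Inputs and scope}\label{sec:inputs}

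Besides standard facts on log-concavity, relative entropy and GOE matrices, we use the following results.
\begin{enumerate}[label=(I\arabic*),leftmargin=2.8em]
\item\label{RV} If a random vector has independent coordinates with densities at most $K$, then its orthogonal projection onto a $d$-dimensional subspace has density at most $(CK)^d$ almost everywhere \cite{RV}.
\item\label{BL} If $e_i$ are unit vectors, $c_i>0$ and $\sum_i c_ie_ie_i^{\mathsf T}=\Id$, then $\int\prod_i h_i(\ip t{e_i})^{c_i}\dd t\le\prod_i(\int h_i)^{c_i}$ for $h_i\ge0$. This is the geometric Brascamp--Lieb inequality \cite{Ball}.
\item\label{Tal} A convex $1$-Lipschitz function of independent variables bounded by $K$ deviates from its mean by $r$ with probability at most $Ce^{-cr^2/K^2}$ \cite{Tal}.
\item\label{BDG} The empirical law of the coordinates of a uniform point of $\SN$ satisfies a large deviation principle at speed $N$, on the weakly compact set $\{\nu:\int s^2\dd\nu\le1\}$, with rate $\Ent(\nu|\mathsf n)+\frac12(1-\int s^2\dd\nu)$ \cite{BDG}. Here $\mathsf n$ is the standard Gaussian law and $\Ent$ is relative entropy.
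\item\label{CS} Outside a Lebesgue-null set of couplings, $\Crt_N(\R)\le2((p-1)^N-1)/(p-2)$ \cite{CS}.
\end{enumerate}
Some regularity of $\mu$ is unavoidable: for Rademacher couplings the expected count is infinite \cite{CLS}. We treat the ordered i.i.d.\ model only, and we make no claim for tails heavier than Gaussian.

\subsection{Organization}

Section~\ref{sec:model} states the results. Section~\ref{sec:slices} gives the Kac--Rice formula and evaluates the determinant. Section~\ref{sec:llt} proves the local limit theorem. The variational formula is proved in Section~\ref{sec:proof} and analyzed in Section~\ref{sec:block}. Two auxiliary estimates are deferred to the appendices.

\section{Model, variational problem, and main results}\label{sec:model}

\subsection{Assumptions on the disorder}

Put
\[
 \Lambda(t)=\log\int e^{ts}\mu(\mathrm ds),\qquad \psi(t)=\frac{2\Lambda(t)}{t^2},\qquad\psi(0)=1 .
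\]
We assume throughout that $\mu$ has mean zero and variance one, and that
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A1} $\mu$ has a bounded lower semicontinuous density $f$;
\item\label{A2} $\psi(t)$ has finite limits $\psi(\pm\infty)$ as $t\to\pm\infty$.
\end{enumerate}
Then $\psi_*=\sup\psi\in[1,\infty)$ is the optimal sub-Gaussian constant, and sharp sub-Gaussianity means $\psi_*=1$. Compact support gives $\psi(\pm\infty)=0$. Both families of sub-Gaussian counterexamples in \cite{Kim} satisfy \ref{A1} and \ref{A2}. Define
\[
 \Psi(\lambda,s)=\tfrac12\lambda^2\psi(\lambda s),\qquad \lambda\in\R,\quad s\in[-\infty,\infty],
\]
with $\Psi(0,s)=0$. For finite $s\ne0$ this equals $\Lambda(\lambda s)/s^2$.

Let $\rho_{\rm sc}$ be the semicircle law on $[-2\sqrt{p(p-1)},2\sqrt{p(p-1)}]$. The Gaussian complexity is
\begin{equation}\label{eq:theta}
 \theta_p(u)=\frac12-\frac12\log p+\Omega(u)-\frac{u^2}2,\qquad
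 \Omega(u)=\int\log|t-pu|\,\rho_{\rm sc}(\mathrm dt).
\end{equation}

\subsection{Profiles and bulk laws}

\begin{definition}[Profile]
A profile is a finite, possibly empty, list $\bz=(\gamma_a,z_a,m_a)_{a\in[n]}$ with $\gamma_a\in[0,1)$, $z_a\ne0$, $m_a>0$ and $m:=\sum_am_a<1$, such that $m_a=z_a^2$ whenever $\gamma_a=0$. We write
\[
 A=\{a:\gamma_a=0\},\qquad m_0=\sum_{a\in A}m_a,\qquad \sE=[p]\times A^{p-1}.
\]
\end{definition}

Class $a$ stands for about $m_az_a^{-2}N^{\gamma_a}$ coordinates of $x$, each equal to $z_aN^{-\gamma_a/2}$. The classes in $A$ are single coordinates of order one. The set $\sE$ indexes the couplings of group (B) attached to one delocalized coordinate; the factor $[p]$ records the position of that coordinate in $I$.

For $\ba\in[n]^p$ and $\lambda\in\R^n$, put $m_\ba=\prod_rm_{a_r}$, $\lambda_\ba=\sum_r\lambda_{a_r}$ and
\begin{equation}\label{eq:Phi}
 s_\ba=\lim_{N\to\infty}N^{(1-\sum_r\gamma_{a_r})/2}\prod_rz_{a_r}\in[-\infty,\infty],\qquad
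 \Phi(\lambda)=\sum_{\ba\in[n]^p}m_\ba\Psi(\lambda_\ba,s_\ba).
\end{equation}
For $e=(r,a_1,\dots,a_{p-1})\in\sE$, put $z_e=z_{a_1}\cdots z_{a_{p-1}}$ and $\lambda_e=\lambda_{a_1}+\dots+\lambda_{a_{p-1}}$.

\begin{definition}[Bulk law]
A bulk law for $\bz$ is the law $\pi$ of a pair $(S,Y)\in\R\times\R^\sE$ with $\E_\pi S^2=1-m$ and $\Ent(\pi|\mathsf n\otimes\mu^\sE)<\infty$.
\end{definition}

Here $S$ is a typical delocalized spin and $Y$ is its vector of couplings. Finite entropy implies that $Y$ is square integrable. For $\lambda\in\R^n$ and $\tau\in L^2(\pi)$, set
\[
 \alpha=\sum_am_a\lambda_a+\E_\pi[\tau S],\qquad \tau_e=z_e(\tau+\lambda_eS),
\]
and
\begin{align}
 Q(\lambda,\tau)&=p\Bigl(\sum_am_a\lambda_a^2+\E_\pi\tau^2\Bigr)+p(p-1)\alpha^2
   -\sum_\ba m_\ba\lambda_\ba^2-\E_\pi\sum_{e\in\sE}\tau_e^2,\label{eq:Q}\\
 \cD_u(\lambda,\tau)&=pu\alpha-\Phi(\lambda)-\E_\pi\sum_{e\in\sE}Y_e\tau_e-\tfrac12Q(\lambda,\tau).\label{eq:D}
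\end{align}
The pair $(\lambda,\tau)$ is the Lagrange multiplier of the critical point equation. The last three terms of \eqref{eq:D} come from groups (A), (B) and (C). Finally, define
\begin{align}
 \cJ_u(\bz,\pi)&=\Ent(\pi|\mathsf n\otimes\mu^\sE)+\frac m2+\frac12\log(1-m_0^{p-1})+\sup_{\lambda,\tau}\cD_u(\lambda,\tau),\label{eq:J}\\
 I_\mu(u)&=\inf_{\bz,\pi}\cJ_u(\bz,\pi),\qquad
 \Sigma_\mu(u)=\frac12-\frac12\log p+\Omega(u)-I_\mu(u).\label{eq:Sigma}
\end{align}

\subsection{The variational formula}

\begin{theorem}[Annealed complexity]\label{thm:main}
Let $p\ge3$ and assume \ref{A1} and \ref{A2}. Then $\Sigma_\mu$ is finite and continuous on $\R$. For every interval $B$ with nonempty interior, bounded or not,
\[
 \lim_{N\to\infty}\frac1N\log\E\Crt_N(B)=\sup_{u\in B}\Sigma_\mu(u).
\]
\end{theorem}

\begin{proposition}[General bounds]\label{prop:bounds}
For all $u$, we have $u^2/(2\psi_*)\le I_\mu(u)\le u^2/2$.
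\end{proposition}

By \eqref{eq:theta}, these bounds agree with the conclusions of \cite{CLS,KM} for Gaussian-divisible laws.

\subsection{The coherent-block phase}

Put $\kappa=\psi_*-1$ and, for $0\le m<1$,
\begin{equation}\label{eq:B}
 \cB(m,u)=-\frac12\log(1-m)+\frac{u^2}2\cdot\frac{1+\kappa p\,m^{p-1}(1-m)}{1+\kappa m^{p-1}(p-(p-1)m)} .
\end{equation}

\begin{theorem}[Explicit complexity at high energy]\label{thm:block}
Assume \ref{A1}, \ref{A2} and that $\mu$ is symmetric.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For all $u$, $I_\mu(u)\le\min_m\cB(m,u)$. Hence $\Sigma_\mu(u)=-u^2/(2\psi_*)+O(\log|u|)$ as $|u|\to\infty$.
\item If $\psi_*>\max\{1,\psi(\infty)\}$, there is $u_0<\infty$ such that
\[
 I_\mu(u)=\min_{0\le m<1}\cB(m,u)\qquad\text{for all }|u|\ge u_0 .
\]
The infimum in \eqref{eq:Sigma} is then attained by a profile with one class, of exponent $\gamma=1/p$. As $|u|\to\infty$,
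\[
 \Sigma_\mu(u)=-\frac{u^2}{2\psi_*}-\frac12\log\Bigl(1-\frac1{\psi_*}\Bigr)+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The bounded laws of \cite{Kim} are symmetric and have non-Gaussian complexity. By Theorem~\ref{thm:main} and Proposition~\ref{prop:bounds} they have $\psi_*>1$, so part (ii) applies to all of them.
\end{remark}

\section{Gradient slices and the determinant}\label{sec:slices}

Constants $C,c$ may depend on $p$, $\mu$ and parameters that have been fixed, but not on $N$. We always write $x=\sigma/\sqrt N$ and $x_I=x_{i_1}\cdots x_{i_p}$.

\subsection{Slice densities}

Let $b_I\in\R^N$ be the gradient of the monomial $x_I$ at $x$. For $\cF\subset[N]^p$, put
\[
 g^\cF=\sum_{I\in\cF}J_Ib_I,\qquad \Gamma^\cF=\sum_{I\in\cF}b_Ib_I^{\mathsf T}.
\]
We omit the superscript when $\cF=[N]^p$. Then $g=\nabla H_N(\sigma)$ and $\Gamma=p\,\Id+p(p-1)xx^{\mathsf T}$. Sub-Gaussianity and a net argument show that every linear map $T:\R^{N^p}\to\R^N$ satisfies
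\begin{equation}\label{eq:tail}
 \Pp\bigl(\|TJ\|>r\|T\|_{\rm op}\sqrt N\bigr)\le e^{-cr^2N},\qquad r\ge C.
\end{equation}

If $\Gamma^\cF$ is invertible and $F\ge0$ is a function of $(J_I)_{I\in\cF}$, define the surface integral
\[
 \rho_\sigma^\cF(y;F)=(\det\Gamma^\cF)^{-1/2}\int_{\{g^\cF=y\}}F(J)\prod_{I\in\cF}f(J_I).
\]
Thus $\rho^\cF_\sigma(y)=\rho^\cF_\sigma(y;1)$ is a version of the density of $g^\cF$, defined at every point. We drop the subscript $\sigma$ when it is clear.

Call $\cP\subset\cF$ a \emph{pivot} if the vectors $b_I$, $I\in\cP$, are the columns of an invertible matrix $P$. Parametrizing the slice by the other entries gives
\begin{equation}\label{eq:pivot}
 \rho^\cF(y;F)=|\det P|^{-1}\,\E\Bigl[F(J)\prod_{I\in\cP}f(J_I)\Bigr],
\end{equation}
where the pivot entries are determined from the others by the equation $g^\cF=y$. We use three consequences.
\begin{itemize}[leftmargin=1.6em]
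\item If $\cF'\subset\cF$ contains a pivot, then $\rho^\cF(y)=\E\rho^{\cF'}(y-g^{\cF\setminus\cF'})$ for every $y$. If $\cF$ contains two disjoint pivots, then $\rho^\cF$ is continuous.
\item By Fatou's lemma $\rho^\cF$ is lower semicontinuous. So \ref{RV} gives
\begin{equation}\label{eq:crude}
 \sup_y\rho^\cF(y)\le C^N(\det\Gamma^\cF)^{-1/2}.
\end{equation}
\item If $x_k\ne0$, then $\cP_k=\{(k,\dots,k,j):j\in[N]\}$ is a pivot. Its matrix is triangular up to ordering, with determinant $p\,x_k^{(p-1)N}$. If $|x_k|\ge N^{-1/2}$, its inverse has norm at most $N^C$.
\end{itemize}

\subsection{The Kac--Rice formula}

Let $W=W(\sigma,u)$ be the compression of $\nabla^2H_N(\sigma)-pu\,\Id$ to $\sigma^\perp$. Let $\bar\omega$ be the uniform probability on $\SN$, and let $\omega_N$ be the area of $\SN$.

\begin{lemma}\label{lem:KR}
For every Borel set $B$,
\[
 \E\Crt_N(B)=p\sqrt N\,\omega_N\int_B K_N(u)\dd u,\qquad
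 K_N(u)=\int\rho_\sigma(pu\sigma;|\det W|)\,\bar\omega(\mathrm d\sigma).
\]
\end{lemma}

\begin{proof}
By Euler's identity, the critical points of energy $Nu$ are the zeros of the map $(\sigma,u)\mapsto g-pu\sigma$ on $\SN\times\R$. The Jacobian of this map has modulus $p\sqrt N|\det W|$. Partition the sphere according to the first index $k$ at which $|\sigma_k|$ is largest, and condition on the entries outside $\cP_k$. On the $k$th part,
\[
 g-pu\sigma=P_\sigma\bigl(J_{\cP_k}-\Theta(\sigma,u)\bigr)
\]
for a smooth map $\Theta$. By the area formula, the conditional expected number of solutions of $\Theta=J_{\cP_k}$ is $\int f^{\otimes N}(\Theta)|\det D\Theta|$. At a solution, $|\det D\Theta|=p\sqrt N|\det W|/|\det P_\sigma|$. Now take expectations and use \eqref{eq:pivot}.
\end{proof}

\subsection{The determinant on a slice}

Put $f_N(t)=\inf_{|s|\le1/N}f(t+s)$. Lower semicontinuity gives $f_N\uparrow f$, and hence $\int f_N\to1$. Define
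\[
 \cS_k=\cP_k\cup\{(k,\dots,k,j,j):j\in[N]\},\qquad F_k(J)=\prod_{I\in\cS_k}\frac{f_N(J_I)}{f(J_I)}\le1,
\]
with $0/0=0$.

\begin{proposition}[Determinant]\label{prop:det}
Uniformly in $\sigma\in\SN$ and bounded $u$, with $y=pu\sigma$,
\begin{equation}\label{eq:detup}
 \rho(y;|\det W|)\le e^{N\Omega(u)+o(N)}\rho(y)+e^{-N^{5/4}}.
\end{equation}
If $1/2\le\sigma_k\le3$, then also
\begin{equation}\label{eq:detlow}
 \rho(y;|\det W|)\ge e^{N\Omega(u)-o(N)}\bigl(\rho(y;F_k)-e^{-N^{5/4}}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=(\log N)^{-2}$ and $\ell_\eta(t)=\frac12\log(t^2+\eta^2)$. For a large constant $C_1$, let $\mathcal W$ be the event that $\Tr\ell_\eta(W)$ and $\Tr\ell_{2\eta}(W)$ are both within $C_1N\eta$ of $N\Omega(u)$. We first show that
\begin{equation}\label{eq:badW}
 \rho\bigl(y;(1+|\det W|)\1_{\mathcal W^c}\bigr)\le e^{-N^{5/4}}.
\end{equation}

Choose $i$ with $|x_i|\ge N^{-1/2}$, and let $J'$ collect the entries outside $\cP_i$. Let $W'$ be the minor of $\nabla^2H_N(\sigma)-pu\,\Id$ without row and column $i$. It depends only on $J'$. Both $W$ and $W'$ are codimension-one compressions of the same matrix. So, by interlacing, their traces of $\ell_\eta$ and of $\ell_{2\eta}$ differ by $O(\log N)$ whenever $\|J\|\le N^C$. By Lemma~\ref{lem:esd}, outside an event of probability $e^{-N^{4/3}}$ that depends only on $J'$, we have $\|J'\|\le N^p$ and the two traces for $W'$ are within $C_1N\eta/2$ of $N\Omega(u)$.

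On the slice, $\|J\|\le N^C(1+\|J'\|)$. Hence $\mathcal W$ holds on the slice outside that event, and $|\det W|\le N^{CN}(1+\|J'\|)^N$ everywhere on it. The factor $|\det P|^{-1}\prod f(J_I)$ in \eqref{eq:pivot} is at most $N^{CN}$, and $\E(1+\|J'\|)^{2N}\le N^{CN}$. Cauchy--Schwarz gives \eqref{eq:badW}. Since $|\det W|\le e^{\Tr\ell_\eta(W)}$, this proves \eqref{eq:detup}.

For \eqref{eq:detlow}, consider the homogeneous polynomial
\[
 \Delta(w)=(w_k/\sigma_k)^{p-2}\sum_{j\ne k}\bigl(w_j-\sigma_jw_k/\sigma_k\bigr)^2 .
\]
It is the Hamiltonian of a tensor, also denoted $\Delta$, supported on $\cS_k$ and with entries at most $N^C$. Its gradient at $\sigma$ is zero, so translation by $t\Delta$ preserves the slice. For $v\perp\sigma$,
\[
 \nabla^2\Delta(\sigma)[v,v]=2\|v-(v_k/\sigma_k)\sigma\|^2\ge2\|v\|^2 .
\]
Thus, along $J+t\Delta$, each ordered eigenvalue $w_j(t)$ of $W$ increases at a rate between $2$ and $N^C$.

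Take $t_0=N^{-C'}$ with $C'$ large. For $0\le t\le t_0$, the product density at $J+t\Delta$ is at least $F_k(J)$ times its value at $J$. Averaging over $t$ and using Jensen's inequality,
\begin{equation}\label{eq:avg}
 \rho(y;|\det W|)\ge\rho\Bigl(y;F_k\1_{\mathcal W}\exp\sum_j\frac1{t_0}\int_0^{t_0}\log|w_j(t)|\dd t\Bigr).
\end{equation}
On $\mathcal W$ we have $\sum_j(\ell_{2\eta}-\ell_\eta)(w_j(0))\le CN\eta$. This has two consequences. First, at most $CN\eta$ eigenvalues have $|w_j(0)|<\eta$. Each of them contributes at least $\log t_0-C$ to the sum in \eqref{eq:avg}, and has $\ell_\eta(w_j(0))\le0$. Second, every other eigenvalue satisfies
\[
 \log|w_j(t)|\ge\ell_\eta(w_j(0))-C(\ell_{2\eta}-\ell_\eta)(w_j(0))-N^{-1}.
\]
The sum in \eqref{eq:avg} is therefore at least $N\Omega(u)-CN\eta\log N$. Since $\eta\log N\to0$, \eqref{eq:badW} completes the proof.
\end{proof}

\section{A local limit theorem for the gradient}\label{sec:llt}

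\subsection{Regularity from log-concavity}

A \emph{$\delta$-core} of $\sigma$ is a set $T\subset[N]$ with $|T|\ge\delta N$ and $\delta\le|\sigma_j|\le1/\delta$ for $j\in T$. We write $\widehat T=T^{p-1}\times[N]$.

\begin{lemma}[Log-Lipschitz bound]\label{lem:lip}
Fix $\delta,R>0$. Let $T$ be a $\delta$-core and let $\cF\supset\widehat T$. For large $N$ we have $\Gamma^\cF\succeq c\,\Id$, and, whenever $\|y\|,\|y'\|\le R\sqrt N$,
\[
 \rho^\cF(y)\le e^{C\sqrt N\|y-y'\|}\rho^\cF(y')+e^{-RN}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: uniform components.} Choose a uniform point $(J_I,h_I)$ under the graph of $f$, independently for each $I$. The set $\{f>h_I\}$ is open. Its component containing $J_I$ is a bounded interval, of half-width $w_I$, say. Given this interval, $J_I$ is uniform on it.

Call $I\in\widehat T$ \emph{active} if $w_I\in[w,1/w]$ and an independent fair coin shows heads. Choose $w$ so that this has probability between $1/4$ and $1/2$, and let $\cA$ be the active set. For a unit vector $v\in\R^T$, the sum $\sum_{I\in T^p}\ip v{b_I}^2$ is at least $p\|x_T\|^{2(p-1)}$, and each term is at most $CN^{1-p}$. By Hoeffding's inequality and a net argument, with probability at least $1-e^{-cN^2}$,
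\begin{equation}\label{eq:active}
 \Gamma^{\cA\cap T^p}\succeq c\,\Id\ \text{ on }\R^T,\qquad
 \sum_{I':\,(I',j)\in\cA}x_{I'}^2\ge c\quad\text{for all }j\notin T .
\end{equation}
Given $\cA$, the entries are independent with densities at most $4\|f\|_\infty$.

\emph{Step 2: a right inverse.} Assume \eqref{eq:active}. For each $y\in\R^N$ there is $U\in\R^\cA$ with
\begin{equation}\label{eq:inverse}
 \sum_{I\in\cA}U_Ib_I=y,\qquad\|U\|\le C\|y\|,\qquad\|U\|_\infty\le CN^{-(p-1)/2}\|y\| .
\end{equation}
Indeed, for $j\notin T$ take $U_{(I',j)}$ proportional to $x_{I'}$, normalized to produce $y_j$. These entries contribute a vector of norm at most $C\|y\|$ to the coordinates in $T$. If $y''\in\R^T$ is what remains to be produced, set $U_I=\ip{(\Gamma^{\cA\cap T^p})^{-1}y''}{b_I}$ on $\cA\cap T^p$. In particular, $\Gamma^\cF\succeq\Gamma^\cA\succeq c\,\Id$.

\emph{Step 3: the conditional density.} Condition also on the intervals of the active entries and on the values of all other entries. Then $g^\cF=Z+X$, where $Z$ is known and $X=\sum_\cA X_Ib_I$, with $X_I$ independent and uniform on $[-w_I,w_I]$. The density $\varrho$ of $X$ is log-concave, and $\varrho\le C_0^N$ by \ref{RV}.

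Fix $R'$ and a point $y$ with $\|y\|\le R'\sqrt N$. The entries of $U$ in \eqref{eq:inverse} are $o(1)$, because $p\ge3$. Tilt the density of each $X_I$ linearly so that its mean is $U_I$. The total relative entropy is at most $C\|U\|^2\le C(R')N$. Under the tilt, $\|X-y\|\le C_2\sqrt N$ with probability at least $1/2$, where $C_2$ does not depend on $R'$. So the convex set $\{\varrho\ge e^{-C(R')N}\}$ meets every ball of radius $C_2\sqrt N$ whose center has norm at most $R'\sqrt N$. By the separation theorem it contains the centered ball of radius $(R'-C_2-1)\sqrt N$.

Since $R'$ is arbitrary, $|\log\varrho|\le CN$ on every centered ball of radius $O(\sqrt N)$. Concavity then makes $\log\varrho$ Lipschitz on every such ball, with constant $C\sqrt N$.

\emph{Step 4: averaging.} By \ref{RV}, applied given $\cA$, the failure of \eqref{eq:active} contributes at most $C^Ne^{-cN^2}$ to $\rho^\cF$ almost everywhere. By \eqref{eq:tail}, applied to $g^\cF$ and to $X$, the event $\|Z\|>R'\sqrt N$ contributes at most $2C_0^Ne^{-cR'^2N}$. For large $R'$ the sum of the two is below $e^{-RN}$. On the remaining event, $\varrho(y-Z)\le e^{C\sqrt N\|y-y'\|}\varrho(y'-Z)$. This proves the inequality for almost every $(y,y')$. As $\widehat T$ contains two disjoint pivots, $\rho^\cF$ is continuous and the inequality holds everywhere.
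\end{proof}

\begin{lemma}[Moving the point]\label{lem:move}
Given $\delta,R,\eps>0$, there is $\eps'>0$ with the following property for large $N$. If $\sigma,\sigma'\in\SN$ have $\delta$-cores, $\|\sigma-\sigma'\|\le\eps'\sqrt N$ and $|u|\le R$, then
\[
 \rho_\sigma(pu\sigma)\le e^{\eps N}\rho_{\sigma'}(pu\sigma')+e^{-RN}.
\]
\end{lemma}

\begin{proof}
Let $V_r$ be the volume of a ball of radius $r\sqrt N$, and let $R'$ be large. For $r\le1$, Lemma~\ref{lem:lip} gives
\begin{align*}
 \rho_\sigma(pu\sigma)&\le e^{CrN}V_r^{-1}\,\Pp\bigl(\|\nabla H_N(\sigma)-pu\sigma\|\le r\sqrt N\bigr)+e^{-R'N},\\
 \Pp\bigl(\|\nabla H_N(\sigma')-pu\sigma'\|\le(r+r^2)\sqrt N\bigr)&\le V_{r+r^2}\bigl(e^{CrN}\rho_{\sigma'}(pu\sigma')+e^{-R'N}\bigr).
\end{align*}
Moreover $V_{r+r^2}/V_r\le e^{rN}$. Fix $r$ with $(2C+1)r\le\min\{\eps,1\}$. The linear map $J\mapsto\nabla H_N(\sigma)-\nabla H_N(\sigma')$ has norm at most $C\eps'$. By \eqref{eq:tail}, for small $\eps'$ the first event implies the second, outside an event of probability $e^{-R''N}$ with $R''$ as large as we wish.
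\end{proof}

\subsection{Split sequences}

\begin{definition}
A \emph{split sequence} is a sequence of points $\sigma\in\SN$ with partitions $[N]=A\cup M\cup D$ such that $A$ is a fixed finite set, $D$ contains a $\delta$-core $T$ for a fixed $\delta$, and
\[
 \|x_A\|^2\to m_0<1,\qquad|M|=o(N),\qquad\max_{i\notin A}|x_i|\to0 .
\]
Put $L=A\cup M$. Let $\cC$ be the set of $I$ with $p-1$ indices in $A$ and one in $D$, and let $\cG=[N]^p\setminus(L^p\cup\cC)$.
\end{definition}

The families $L^p$, $\cC$ and $\cG$ are the groups (A), (B) and (C) of the introduction. Every $I\in\cG$ has at least two indices outside $A$, so $\max_\cG\|b_I\|\to0$. Also $\widehat T\subset\cG$. Put
\[
 \varphi_N=\bigl(2\pi p(1-m_0^{p-1})\bigr)^{-N/2}.
\]

\begin{proposition}[Local limit theorem]\label{prop:llt}
Consider a split sequence, and families $\widehat T\subset\cG'\subset\cG$ with $\Tr\Gamma^{\cG\setminus\cG'}\to0$. Let $v\in\R^N$ satisfy $\|v\|=O(\sqrt N)$ and $\max_\cG|\ip v{b_I}|\to0$. Then, uniformly in $y\in\R^N$,
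\begin{equation}\label{eq:llt}
 \rho^{\cG'}(y)\le\varphi_N\exp\bigl\{-\ip vy+\tfrac12\ip v{\Gamma^\cG v}+o(N)\bigr\}.
\end{equation}
Equality holds in \eqref{eq:llt} when $\|y-\Gamma^\cG v\|=o(\sqrt N)$.
\end{proposition}

\begin{proof}
The matrix $\Gamma^{L^p}$ has rank $o(N)$. For $I\in\cC$ with $D$-index $j$ and remaining indices $I'$, we have $b_I=x_{I'}e_j+x_j\nabla x_{I'}$. So $\Gamma^\cC$ is $p\|x_A\|^{2(p-1)}$ times the projection onto $\R^D$, plus a matrix of bounded rank. Also $c\,\Id\preceq\Gamma^{\cG'}\preceq p^2\Id$. It follows that
\[
 (2\pi)^{-N/2}(\det\Gamma^{\cG'})^{-1/2}=\varphi_Ne^{o(N)} .
\]
Tilt the law of each $J_I$, $I\in\cG'$, by $e^{\vartheta_IJ_I}$, where $\vartheta_I=\ip v{b_I}$. Let $\tilde\rho$ and $\bar y$ be the new density and mean of $g^{\cG'}$. Since the $\vartheta_I$ are uniformly small and $\sum\vartheta_I^2=O(N)$,
\begin{equation}\label{eq:tilt}
 \rho^{\cG'}(y)=\tilde\rho(y)\,e^{-\ip vy+\frac12\ip v{\Gamma^\cG v}+o(N)},\qquad
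 \|\bar y-\Gamma^\cG v\|=o(\sqrt N).
\end{equation}

\emph{Step 1: an upper bound.} Let $\cF$ be any family with $\Gamma^\cF\succeq c\,\Id$ and $\max_\cF\|b_I\|\to0$, whose entries are tilted by parameters that are uniformly $o(1)$. We claim that
\begin{equation}\label{eq:fourier}
 \text{the density of }g^\cF\text{ is at most }(2\pi)^{-N/2}(\det\Gamma^\cF)^{-1/2}e^{o(N)} .
\end{equation}
We follow Ball's method \cite{Ball}. Discard the $I$ with $b_I=0$. Put $c_I=\|(\Gamma^\cF)^{-1/2}b_I\|^2$, so that $\sum c_I=N$ and $\max c_I\to0$. Let $\phi_I$ be the characteristic function of the tilted entry. Fourier inversion and \ref{BL} bound the density by
\[
 (2\pi)^{-N}(\det\Gamma^\cF)^{-1/2}\prod_I\Bigl(\int|\phi_I(\sqrt{c_I}\,s)|^{1/c_I}\dd s\Bigr)^{c_I}.
\]
The tilted densities converge to $f$ in $L^1$ and in third moment, and are bounded in $L^2$. For each small $r>0$ we therefore have, uniformly in $I$ and for large $N$,
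\[
 |\phi_I(s)|\le e^{-(1-Cr)s^2/2}\ \ (|s|\le r),\qquad|\phi_I(s)|\le1-c(r)\ \ (|s|\ge r),\qquad\int|\phi_I|^2\le C .
\]
So each integral is at most $\sqrt{2\pi}+o(1)$. This proves \eqref{eq:fourier}, and with it \eqref{eq:llt}.

\emph{Step 2: decay away from the mean.} Fix $\eps>0$. We claim that
\begin{equation}\label{eq:decay}
 \tilde\rho(y)\le\varphi_Ne^{-c\eps^2N+o(N)}\qquad\text{if }\|y-\bar y\|\ge\eps\sqrt N .
\end{equation}
Tilt further by the vector $w$ of norm $\eps_0\sqrt N$ in the direction of $y-\bar y$. The new parameters $\ip w{b_I}$ need not all be small. Choose $\eps_N\to0$ with $\max_\cG\|b_I\|=o(\eps_N)$ and $N\eps_N^2\to\infty$, and put $\cF=\{I\in\cG':|\ip w{b_I}|\le\eps_N\}$. Then
\[
 \Tr\Gamma^{\cG'\setminus\cF}\le CN\eps_N^{-2}\max_\cG\|b_I\|^2=o(N).
\]
For $I\in\widehat T$, we have $|\ip w{b_I}|\le CN^{-1/2}(1+\sum_{r<p}|w_{i_r}|)$. Hence $\cF\supset\widehat{T'}$, where $T'=\{i\in T:|w_i|\le c\eps_N\sqrt N\}$. The set $T'$ is a $\delta/2$-core, so $\Gamma^\cF\succeq c\,\Id$. These two facts give $\log\det\Gamma^\cF=\log\det\Gamma^{\cG'}+o(N)$.

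Adding an independent vector cannot increase the supremum of a density. By \eqref{eq:fourier}, the twice-tilted density of $g^{\cG'}$ is thus at most $\varphi_Ne^{o(N)}$. Sub-Gaussianity gives $\Lambda(\vartheta+\vartheta')-\Lambda(\vartheta)-\vartheta'\Lambda'(\vartheta)\le C\vartheta'^2$ for $|\vartheta|\le1$ and all $\vartheta'$. Therefore
\[
 \tilde\rho(y)\le\varphi_N\exp\{-\eps_0\eps N+C\eps_0^2N+o(N)\},
\]
and the choice $\eps_0=\eps/(2C)$ proves \eqref{eq:decay}.

\emph{Step 3: the height of the peak.} As in \cite{Kim}, we smooth with the Cauchy density $\chi_h$ of scale $h$ and use multiplicative Lindeberg replacement. Let $\Xi=\prod_j\chi_h(g^{\cG'}_j-\bar y_j)$. The derivatives of $\log\chi_h$ are bounded, and $b_I$ has at most $p$ nonzero coordinates. So the $r$th derivative of $\Xi$ in $J_I$ is at most $C_h\|b_I\|^r\,\Xi$ in modulus, for $r\le3$. By Taylor's formula, replacing $J_I$ by a Gaussian with the same tilted mean and variance changes the logarithm of the tilted expectation of $\Xi$ by at most $C_h\|b_I\|^3$. These errors sum to $o(N)$.

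After all the replacements, $g^{\cG'}-\bar y$ is a centered Gaussian vector with covariance $(1+o(1))\Gamma^{\cG'}$. On the cube $[-h^{1/4},h^{1/4}]^N$ its density is at least $\varphi_Ne^{-C\sqrt hN-o(N)}$, and this cube has $\chi_h^{\otimes N}$-measure at least $e^{-C\sqrt hN}$. Since the tilted expectation of $\Xi$ is at most $\sup\tilde\rho$, and $h$ is arbitrary, we get $\sup\tilde\rho\ge\varphi_Ne^{-o(N)}$.

\emph{Step 4: conclusion.} By Steps 2 and 3, there is $y^*$ with $\|y^*-\bar y\|=o(\sqrt N)$ and $\tilde\rho(y^*)\ge\varphi_Ne^{-o(N)}$. By \eqref{eq:tilt}, equality holds in \eqref{eq:llt} at $y^*$, and $\rho^{\cG'}(y^*)\ge e^{-CN}$. Lemma~\ref{lem:lip}, with $R$ large, transfers the lower bound to all $y$ with $\|y-y^*\|=o(\sqrt N)$.
\end{proof}

\subsection{Multipliers}\label{sec:mult}

Given a split sequence, write $J_j\in\R^\sE$ for the vector of entries of $\cC$ attached to $j\in D$, where $\sE=[p]\times A^{p-1}$. We will use vectors $v$ of the form
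\begin{equation}\label{eq:v}
 v_i=\lambda_i\sigma_i\quad(i\in L),\qquad v_j=\tau(\sigma_j,J_j)\quad(j\in D).
\end{equation}
Write $\lambda_I=\sum_r\lambda_{i_r}$, and define $x_e$ and $\lambda_e$ as $z_e$ and $\lambda_e$ were defined in Section~\ref{sec:model}. Then
\begin{equation}\label{eq:dictionary}
\begin{gathered}
 \ip v{b_I}=\lambda_I\sqrt Nx_I\quad(I\in L^p),\qquad
 \ip v{b_{(j,e)}}=x_e(v_j+\lambda_e\sigma_j)\quad((j,e)\in\cC),\\
 \frac1N\sum_{I\in L^p}\Lambda(\ip v{b_I})=\sum_{I\in L^p}x_I^2\,\Psi(\lambda_I,\sqrt Nx_I).
\end{gathered}
\end{equation}
Together with $\Gamma^\cG=\Gamma-\Gamma^{L^p}-\Gamma^\cC$, this shows that \eqref{eq:Q} is the limiting form of $N^{-1}\ip v{\Gamma^\cG v}$. If the $\lambda_i$ are bounded, then
\begin{equation}\label{eq:smalltilt}
 \max_\cG|\ip v{b_I}|\le C\max_{j\in D}(|\sigma_j|+|v_j|)\cdot\max_{i\notin A}|x_i| .
\end{equation}

Finally, $Q$ is coercive. To see this, expand \eqref{eq:Q} as a sum of squares over the index patterns of $\cG$. The pattern with $p$ bulk indices contributes at least $p(1-m)^{p-1}\E_\pi\tau^2$. A pattern with exactly one localized index contributes at least $\frac12(1-m)^{p-1}\sum_am_a\lambda_a^2-C\,\E_\pi\tau^2$. Hence
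\begin{equation}\label{eq:coercive}
 Q(\lambda,\tau)\ge c(m)\Bigl(\sum_am_a\lambda_a^2+\E_\pi\tau^2\Bigr).
\end{equation}
By Lemma~\ref{lem:Psi}, $\Phi$ is nonnegative, convex and $C^1$. So $\cD_u$ is strictly concave and has a unique maximizer. The maximizing $\tau$ is a linear function of $(S,Y)$, because a component $\tau'$ orthogonal to all such functions only subtracts $\frac p2(1-m_0^{p-1})\E_\pi\tau'^2$ from $\cD_u$.

\section{Proof of the variational formula}\label{sec:proof}

Proposition~\ref{prop:bounds} is proved directly from the definitions in Section~\ref{sec:block}. In particular, $I_\mu$ is finite.

\subsection{Realizing limiting scales}

The coordinates of a general sequence of points need not have polynomial sizes. The next lemma shows that polynomial sizes produce every possible limit. It is the reason why the complexity has a limit.

\begin{lemma}\label{lem:scales}
Let $\xi_1^N,\dots,\xi_n^N$ be nonzero numbers with signs independent of $N$, defined along a subsequence. Suppose that for each $a$, either $\xi_a^N$ has a finite nonzero limit, or $\xi_a^N\to0$ and $\sqrt N|\xi_a^N|\to\infty$. Suppose that $\sqrt N\prod_r\xi^N_{a_r}$ converges in $[-\infty,\infty]$ for each $\ba\in[n]^p$. Then there are $\gamma_a\in[0,1)$ and $z_a\ne0$ for which these limits are the numbers $s_\ba$ in \eqref{eq:Phi}. In the first case $\gamma_a=0$ and $z_a=\lim\xi_a^N$. In the second case $\gamma_a>0$.
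\end{lemma}

\begin{proof}
Put $w^N=(\log N,-2\log|\xi_1^N|,\dots,-2\log|\xi_n^N|)\in\R^{1+n}$. Each of the linear forms
\[
 w_0,\qquad w_a,\qquad w_0-w_a,\qquad w_0-\textstyle\sum_rw_{a_r}
\]
has a limit in $[-\infty,\infty]$ along $w^N$. Let $V$ be the common kernel of those with a finite limit. The projection of $w^N$ onto $V^\perp$ converges, to $w'$ say. Let $\gamma$ be the projection of $w^{N_0}$ onto $V$, for one large $N_0$. Every form with an infinite limit is nonzero at $\gamma$ and has the sign of that limit. In particular $\gamma_0>0$, and we rescale so that $\gamma_0=1$.

All the forms now have the same limits along $w'+(\log N-w_0')\gamma$ as along $w^N$. Take $z_a$ with the sign of $\xi_a^N$ and with $-2\log|z_a|=w'_a-w'_0\gamma_a$. The forms $w_a$ and $w_0-w_a$ give the remaining assertions.
\end{proof}

\subsection{The upper bound}

We use the following form of the Laplace upper bound. Suppose that random elements $\mathbf L_N$ of a compact metric space satisfy a large deviation upper bound with lower semicontinuous rate $I$. Let $0\le F_N\le C^N$ be random variables with $N^{-1}\log\E F_N\to\ell>-\infty$. Then, along a subsequence, there are sample points at which
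\begin{equation}\label{eq:laplace}
 \mathbf L_N\to\pi,\qquad I(\pi)<\infty,\qquad\liminf\frac1N\log F_N\ge\ell+I(\pi).
\end{equation}
To prove it, cover the space by finitely many closed balls of radius $1/n$, select one that carries a fixed fraction of $\E F_N$, take a near-maximizer of $F_N$ over it, and diagonalize in $n$.

\begin{proposition}\label{prop:upper}
If $u_N\to u$, then
\[
 \limsup_{N\to\infty}\frac1N\log\int\rho_\sigma(pu_N\sigma)\,\bar\omega(\mathrm d\sigma)\le-\frac12\log(2\pi p)-I_\mu(u).
\]
\end{proposition}

\begin{proof}
Let $\ell$ be the left side. We may assume that $\ell>-\infty$, and we pass to subsequences freely. Fix $\eps>0$.

\emph{Step 1: choosing the point.} By \eqref{eq:crude}, \ref{BDG} and \eqref{eq:laplace}, there are points $\sigma$ whose empirical laws converge weakly to some $\nu$ with $\Ent(\nu|\mathsf n)<\infty$, and for which
\begin{equation}\label{eq:step1}
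 \ell\le\lim\frac1N\log\rho_\sigma(pu_N\sigma)-\Ent(\nu|\mathsf n)-\frac m2,\qquad m:=1-\int s^2\dd\nu<1 .
\end{equation}
Since $\nu\neq\delta_0$, these points have $\delta$-cores for a fixed $\delta$.

By permutation symmetry we may order the coordinates by decreasing modulus. We may also assume that $x_i\to z_i$ for each $i$. Choose $A=\{1,\dots,k\}$ such that $z_i\ne0$ on $A$ and $\sum_{i>k}z_i^2$ is very small. If $k_N\to\infty$ slowly, then $\sum_{k<i\le k_N}x_i^2$ is also very small. Replace the coordinates $k<i\le k_N$ by equal numbers with the same sum of squares. This does not change $\nu$. By Lemma~\ref{lem:move}, \eqref{eq:step1} remains true with $\eps$ added on the right. Now $\max_{i\notin A}|x_i|\to0$.

Let $\zeta_N\to\infty$ so slowly that $\zeta_N\max_{i\notin A}|x_i|\to0$ and $N^{-1}\sum_j\sigma_j^2\1\{|\sigma_j|\le\zeta_N\}\to1-m$. Put $D=\{j:|\sigma_j|\le\zeta_N\}$ and $M=[N]\setminus(A\cup D)$. This is a split sequence, with $m_0=\sum_Az_a^2$, and the numbers $\sigma_j^2$, $j\in D$, are uniformly integrable.

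\emph{Step 2: choosing the entries of $\cC$.} Let $\cC^c=L^p\cup\cG$. We have
\[
 \rho(pu_N\sigma)=\E\rho^{\cC^c}(pu_N\sigma-g^\cC),
\]
and the integrand is at most $C^N$. For large $R$, the event $\sum_D\|J_j\|^2>RN$ therefore contributes a negligible amount. On its complement, the empirical law of $(\sigma_j,J_j)_{j\in D}$ lies in a fixed compact set. For bounded continuous $\phi$, independence and Jensen's inequality give
\[
 \limsup\frac1N\log\E e^{\sum_D\phi(\sigma_j,J_j)}\le\log\int e^\phi\dd(\nu\otimes\mu^\sE).
\]
So this empirical law satisfies the large deviation upper bound with rate $\Ent(\cdot|\nu\otimes\mu^\sE)$.

Apply \eqref{eq:laplace} again, and then the chain rule for relative entropy. We obtain deterministic values $J_j$, for which the empirical law converges to some $\pi$ with first marginal $\nu$, and
\begin{equation}\label{eq:step2}
 \ell\le\limsup\frac1N\log\rho^{\cC^c}(pu_N\sigma-g^\cC)-\Ent(\pi|\mathsf n\otimes\mu^\sE)-\frac m2+\eps .
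\end{equation}

\emph{Step 3: the limiting localized part.} We may assume that the squared masses of the positive and of the negative coordinates of $x_M$ converge. Let $\mathsf X_+$ and $\mathsf X_-$ be disjoint intervals whose lengths are these two limits. Let $\mathsf X=A\sqcup\mathsf X_+\sqcup\mathsf X_-$. Equip it with the measure $\mathsf m$ that has atoms $z_a^2$ on $A$ and is Lebesgue measure on the intervals. The total mass is $m$.

Define $\xi^N:\mathsf X\to\R$ by $\xi^N(a)=x_a$ on $A$. On $\mathsf X_\pm$, let $\xi^N$ list the coordinates of $x_M$ of that sign in decreasing order of modulus, with $x_i$ occupying a subinterval of length proportional to $x_i^2$. Put
\[
 s^N(\omega)=\sqrt N\prod_{r=1}^p\xi^N(\omega_r),\qquad\omega\in\mathsf X^p .
\]
On each product of pieces of $\mathsf X$, the function $\arctan s^N$ is bounded and monotone in each variable.

Cut $\mathsf X_\pm$ into $2^n$ equal intervals, and let $s^N_n$ be obtained from $s^N$ by moving each variable to the midpoint of its interval. By monotonicity, applied to one variable at a time,
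\[
 \|\arctan s^N-\arctan s^N_n\|_{L^1(\mathsf m^{\otimes p})}\le C2^{-n}.
\]
Along a diagonal subsequence, $s^N_n$ converges to a step function $s_n$ for every $n$. Hence there is $s:\mathsf X^p\to[-\infty,\infty]$ such that $s^N\to s$ as $N\to\infty$ and $s_n\to s$ as $n\to\infty$, both in measure.

By Lemma~\ref{lem:scales}, $s_n$ is the array $(s_\ba)$ of a profile $\bz_n$, whose classes are the atoms and the intervals of the $n$th partition. This profile has the given $A$, $(z_a)_{a\in A}$ and $m$. So $\pi$ is a bulk law for it.

For $\lambda\in L^2(\mathsf m)$ and $\tau\in L^2(\pi)$, define $\cD^s(\lambda,\tau)$ by \eqref{eq:Q} and \eqref{eq:D}, with sums over classes replaced by integrals and with
\[
 \Phi^s(\lambda)=\int\Psi\bigl(\lambda_\omega,s(\omega)\bigr)\dd\mathsf m^{\otimes p},\qquad\lambda_\omega=\sum_r\lambda(\omega_r).
\]
This functional is continuous on $L^2(\mathsf m)\oplus L^2(\pi)$, and \eqref{eq:coercive} still holds.

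\emph{Step 4: testing with a multiplier.} Let $\lambda$ be a dyadic step function and let $\tau$ be bounded and continuous. Define $v$ by \eqref{eq:v}, with $\lambda_i$ the value of $\lambda$ at the position of $i$ in $\mathsf X$. Coordinates of a sign whose limiting mass is zero are given $\lambda_i=0$. By \eqref{eq:smalltilt}, Proposition~\ref{prop:llt} applies. Averaging \eqref{eq:llt} over the entries of $L^p$ gives
\[
 \rho^{\cC^c}(pu_N\sigma-g^\cC)\le\varphi_N\exp\Bigl\{-\ip v{pu_N\sigma-g^\cC}+\sum_{L^p}\Lambda(\ip v{b_I})+\tfrac12\ip v{\Gamma^\cG v}+o(N)\Bigr\}.
\]
By \eqref{eq:dictionary}, the exponent is $-N\cD^s(\lambda,\tau)+o(N)$. Here the averages of $\sigma_jJ_j$ converge because $\sigma_j^2$ is uniformly integrable and $\sum_D\|J_j\|^2\le RN$. Such pairs $(\lambda,\tau)$ are dense, so \eqref{eq:step2} yields
\begin{equation}\label{eq:step4}
 \ell\le-\frac12\log\bigl(2\pi p(1-m_0^{p-1})\bigr)-\Ent(\pi|\mathsf n\otimes\mu^\sE)-\frac m2-\sup\cD^s+\eps .
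\end{equation}

\emph{Step 5: returning to finite profiles.} Let $(\lambda^n,\tau^n)$ maximize $\cD_u$ for $(\bz_n,\pi)$. By \eqref{eq:coercive} this sequence is bounded. Along a subsequence it converges weakly to some $(\lambda,\tau)$. By convexity,
\[
 \Phi^{s_n}(\lambda^n)\ge\Phi^{s_n}(\lambda)+\int\partial_\lambda\Psi(\lambda_\omega,s_n)\,(\lambda^n_\omega-\lambda_\omega)\dd\mathsf m^{\otimes p}.
\]
By Lemma~\ref{lem:Psi} and dominated convergence, $\Phi^{s_n}(\lambda)\to\Phi^s(\lambda)$, and $\partial_\lambda\Psi(\lambda_\omega,s_n)$ converges strongly in $L^2$. Thus $\liminf\Phi^{s_n}(\lambda^n)\ge\Phi^s(\lambda)$. The form $Q$ is weakly lower semicontinuous and the other terms are linear. Therefore
\[
 \limsup_n\cD^{s_n}(\lambda^n,\tau^n)\le\cD^s(\lambda,\tau)\le\sup\cD^s .
\]
With \eqref{eq:step4}, this gives
\[
 \ell\le-\tfrac12\log(2\pi p)-\limsup_n\cJ_u(\bz_n,\pi)+\eps\le-\tfrac12\log(2\pi p)-I_\mu(u)+\eps .\qedhere
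\]
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $u_N\to u$, then for every profile $\bz$ and bulk law $\pi$,
\[
 \liminf_{N\to\infty}\frac1N\log K_N(u_N)\ge\Omega(u)-\frac12\log(2\pi p)-\cJ_u(\bz,\pi).
\]
\end{proposition}

\begin{proof}
Let $(\lambda,\tau)$ maximize $\cD_u$, and recall that $\tau$ is linear. Stationarity in the direction $(\lambda,\tau)$ itself gives
\begin{equation}\label{eq:dual}
 \sup\cD_u=\ip\lambda{\nabla\Phi(\lambda)}-\Phi(\lambda)+\tfrac12Q(\lambda,\tau).
\end{equation}
Choose disjoint sets $L_a\subset[N]$ of sizes $\lceil m_az_a^{-2}N^{\gamma_a}\rceil$, and one further index $k$. Put $L=\{k\}\cup\bigcup_aL_a$ and $D=[N]\setminus L$. Identify $A$ with the union of the singletons $L_a$, $a\in A$. Let $\cG'=\cG\setminus\cS_k$. Define $v$ by \eqref{eq:v}, with $\lambda_i=\lambda_a$ on $L_a$ and $\lambda_k=0$.

Write $\sigma=\sqrt NG/\|G\|$ with $G$ standard Gaussian. By \eqref{eq:detlow}, it suffices to bound from below
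\begin{equation}\label{eq:target}
 \E\bigl[\1\{1/2\le\sigma_k\le3\}\,F_k\,\rho^{\cG'}(y)\bigr],\qquad y=pu_N\sigma-g^{[N]^p\setminus\cG'},
\end{equation}
where the expectation is over $G$ and the entries outside $\cG'$.

\emph{Step 1: change of measure.} Define a law $\tilde\Pp$ for these variables as follows.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item For $i\in L_a$, condition $G_i$ to lie within $1$ of $z_aN^{(1-\gamma_a)/2}$. Condition $G_k$ to lie in $[1,2]$.
\item Draw the pairs $(G_j,J_j)$, $j\in D$, independently from $\pi$ conditioned on the ball of radius $\log N$.
\item Given these, tilt each entry of $(L\setminus\{k\})^p$ by $\vartheta_I=\ip v{b_I}$.
\item Give the entries of $\cS_k$ the density $f_N/\int f_N$. The remaining entries of $L^p$ keep the law $\mu$.
\end{enumerate}
All limits below hold in $\tilde\Pp$-probability. By the law of large numbers, $\|G\|^2/N\to1$, and the empirical law of $(\sigma_j,J_j)_{j\in D}$ converges to $\pi$ together with its second moments. We obtain a split sequence with $\max_{i\notin A}|x_i|\le N^{-c}$ and $\max_D(|\sigma_j|+|v_j|)\le C\log N$. So \eqref{eq:smalltilt} tends to zero.

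Since $x_k=O(N^{-1/2})$, the entries that contain the index $k$ satisfy $\sum\|b_I\|^2=O(1)$, and
\[
 \Tr\Gamma^{\cG\cap\cS_k}\le C\bigl(N^{-1}+\max_Dx_j^2\bigr)\to0 .
\]
The entries in (d) thus have fluctuations of order one in $y$. At most $2N$ of them have a nonzero mean, and each such mean is $o(1)$. They contribute $o(\sqrt N)$ to $y$.

Let $g^\circ$ be the contribution of the entries in (c) to $g$. By Lemma~\ref{lem:Psi}, $\Lambda''(t)\le C_\eps+\eps t^2$ for every $\eps>0$. Also $\Tr\Gamma^{L^p}\le C|L|=o(N)$, $\|b_I\|\le p$ and $\sum\vartheta_I^2\le CN$. The conditional variance $\sum\Lambda''(\vartheta_I)\|b_I\|^2$ of $g^\circ$ is therefore $o(N)$. For $i\in L_a$, the conditional mean of $g^\circ_i$ is
\[
 \sum_I\Lambda'(\vartheta_I)\,\partial_ix_I
 =p\,\sigma_i\sum_{I'}x_{I'}^2\,\partial_\lambda\Psi\bigl(\lambda_{(i,I')},\sqrt Nx_{(i,I')}\bigr)
 =\sigma_i\bigl(m_a^{-1}\partial_a\Phi(\lambda)+o(1)\bigr),
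\]
where $I'$ ranges over $(L\setminus\{k\})^{p-1}$.

We can now compute the logarithm of the density of $\tilde\Pp$ with respect to $F_k\dd\Pp$. Part (a) contributes $mN/2+o(N)$. Part (b) contributes $N\Ent(\pi|\mathsf n\otimes\mu^\sE)+o(N)$. Part (c) contributes
\[
 \ip v{g^\circ}-\sum_I\Lambda(\vartheta_I)=N\bigl(\ip\lambda{\nabla\Phi(\lambda)}-\Phi(\lambda)\bigr)+o(N).
\]
Part (d) contributes $-|\cS_k|\log\int f_N=o(N)$.

\emph{Step 2: the remaining constraint.} We claim that
\begin{equation}\label{eq:residual}
 \|y-\Gamma^\cG v\|=o(\sqrt N).
\end{equation}
Consider the space of vectors $v'$ of the form \eqref{eq:v} in which $\lambda'$ is constant on each $L_a$, $\lambda'_k=0$, and $\tau'$ is linear. Its dimension is bounded. Up to $o(\sqrt N)$, it contains $\sigma$, $g^\cC$, $g^\circ$, $\Gamma v$, $\Gamma^{L^p}v$ and $\Gamma^\cC v$. Indeed, on $A$ there is no constraint; on each $L_a$ these vectors are asymptotically multiples of $\sigma$; and on $D$ they are linear in $(\sigma_j,J_j)$. So the space contains $y-\Gamma^\cG v$ up to $o(\sqrt N)$.

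By \eqref{eq:dictionary} and Step 1, $N^{-1}\ip{v'}{y-\Gamma^\cG v}$ converges to the derivative of $\cD_u$ at $(\lambda,\tau)$ in the direction $(\lambda',\tau')$. That derivative is zero. Moreover, $N^{-1}\|v'\|^2$ converges to the positive definite form $\sum_am_a\lambda_a'^2+\E_\pi\tau'^2$. This proves \eqref{eq:residual}.

\emph{Step 3: conclusion.} Restrict to an event of $\tilde\Pp$-probability tending to one on which all the errors above are bounded by one deterministic null sequence, after the appropriate normalization. Proposition~\ref{prop:llt} holds along every sequence of outcomes from these events, so it holds uniformly on them. By \eqref{eq:residual},
\[
 \rho^{\cG'}(y)\ge\varphi_N\exp\{-NQ(\lambda,\tau)/2-o(N)\}.
\]
Combining this with the likelihood ratio from Step 1 and with \eqref{eq:dual}, we find that \eqref{eq:target} is at least $(2\pi p)^{-N/2}e^{-N\cJ_u(\bz,\pi)-o(N)}$.
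\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $N^{-1}\log\omega_N\to\frac12\log(2\pi e)$. By \eqref{eq:detup} and Propositions~\ref{prop:upper} and~\ref{prop:lower},
\[
 \frac1N\log\bigl(\omega_NK_N(u_N)\bigr)\longrightarrow\Sigma_\mu(u)\qquad\text{whenever }u_N\to u .
\]
Convergence along all such sequences implies that $\Sigma_\mu$ is continuous and that the convergence is locally uniform. For bounded $B$ the theorem now follows from Lemma~\ref{lem:KR}.

A net argument gives $\Pp(\max_{\SN}|H_N|>RN)\le e^{-cR^2N}$ for large $R$. By \ref{CS}, the expected number of critical points with $|H_N|>RN$ is at most $e^{CN-cR^2N}$. Letting $R\to\infty$ handles unbounded $B$.
\end{proof}

\section{Analysis of the variational problem}\label{sec:block}

\subsection{A test multiplier}

Put $\beta=\psi_*-\max\{1,\psi(\infty),\psi(-\infty)\}$, so that $0\le\beta\le\kappa$. For a profile, let $q$ be the total mass $\sum m_\ba$ of the tuples with $\sum_r\gamma_{a_r}\ne1$. We call these tuples \emph{non-resonant}; for them $s_\ba\in\{0,\pm\infty\}$.

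Test $\cD_u$ with $\lambda\equiv\lambda_1$ and $\tau=\lambda_0S$. Then $\alpha=m\lambda_1+(1-m)\lambda_0$, and
\[
 \Phi(\lambda)\le\tfrac12p^2\lambda_1^2(\psi_*m^p-\beta q).
\]
Let $\nu$ be the law of $S$. The $\tau_e$ are functions of $S$ alone, so the entropy inequality gives
\[
 \E_\pi\sum_eY_e\tau_e\le\Ent(\pi|\nu\otimes\mu^\sE)+\frac{\psi_*}2\,\E_\pi\sum_e\tau_e^2 .
\]
Also $\Ent(\nu|\mathsf n)+m/2\ge-\frac12\log(1-m)$, with equality for the centered Gaussian law of variance $1-m$. Define
\[
 d(\lambda_0,\lambda_1)=pu\alpha-\frac p2\bigl(m\lambda_1^2+(1-m)\lambda_0^2\bigr)-\frac{p(p-1)}2\alpha^2-\frac\kappa2p^2m^p\lambda_1^2 .
\]
The preceding inequalities combine to give
\begin{equation}\label{eq:test}
\begin{aligned}
 \cJ_u(\bz,\pi)\ge{}&\frac12\log\frac{1-m_0^{p-1}}{1-m}+d(\lambda_0,\lambda_1)+\frac\beta2p^2q\lambda_1^2\\
 &-\frac\kappa2\,p\,m_0^{p-1}(1-m)\bigl(\lambda_0+(p-1)\lambda_1\bigr)^2 .
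\end{aligned}
\end{equation}
The first term on the right is nonnegative. Take $\lambda_0=\lambda_1$, optimize, and use $m^p+pm^{p-1}(1-m)\le1-(1-m)^p$. This yields
\begin{equation}\label{eq:crudeJ}
 \cJ_u(\bz,\pi)\ge\frac{u^2}{2\bigl(\psi_*-\kappa(1-m)^p-\beta q\bigr)} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
The lower bound follows from \eqref{eq:crudeJ}. For the upper bound, take the empty profile and $\pi=\mathsf n$. Then $\tau=\theta S/p$ for some $\theta$, and $\cJ_u=\sup_\theta(\theta u-\theta^2/2)=u^2/2$.
\end{proof}

\subsection{Optimality of a single block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
The quadratic $d$ is maximized at
\begin{equation}\label{eq:lambdas}
 \lambda_1^*=\frac u{p\bigl(1+\kappa m^{p-1}(p-(p-1)m)\bigr)},\qquad\lambda_0^*=(1+\kappa pm^{p-1})\lambda_1^* .
\end{equation}
Its maximum is the second term of \eqref{eq:B}, which we write as $u^2h(m)/2$. For $\kappa>0$ one checks that $h(m)>1/\psi_*$ on $[0,1)$, and that
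\[
 h(1-t)=\frac1{\psi_*}+\frac{p\kappa}{\psi_*}\,t+O(t^2).
\]
As $|u|\to\infty$, the minimizing $m$ in \eqref{eq:B} therefore satisfies $1-m\sim\psi_*/(p\kappa u^2)$, and
\begin{equation}\label{eq:Basym}
 \min_m\cB(m,u)=\frac{u^2}{2\psi_*}+\frac12\log\frac{p\kappa u^2}{\psi_*}+\frac12+o(1).
\end{equation}

(i) By Proposition~\ref{prop:bounds} we may assume that $\kappa>0$, $u\ne0$ and $m>0$. Take one class of mass $m$, and let $\pi$ be the centered Gaussian law of variance $1-m$. The function $\psi$ is even. If it attains $\psi_*$ at a finite $t_*>0$, choose $\gamma=1/p$ and $z^p=t_*/(p|\lambda_1^*|)$. Otherwise $\psi(\infty)=\psi_*$, and we choose $\gamma=1/(2p)$ and $z=1$. In both cases $\sE$ is empty and the optimal $\tau$ is a multiple of $S$. With $s$ the single value of $s_\ba$,
\[
 \cD_u(\lambda_1,\lambda_0S)=d(\lambda_0,\lambda_1)+\tfrac12p^2m^p\lambda_1^2\bigl(\psi_*-\psi(p\lambda_1s)\bigr).
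\]
The last term is nonnegative and vanishes at $\lambda_1^*$. So $(\lambda_0^*,\lambda_1^*)$ is a stationary point of the concave function $\cD_u$, and $\cJ_u=\cB(m,u)$. The asymptotic statement follows from \eqref{eq:Basym}, Proposition~\ref{prop:bounds} and $\Omega(u)=\log(p|u|)+o(1)$.

(ii) Now $\beta>0$. The key point is that coordinates of order one force a proportional amount of non-resonance. Fix $(a_2,\dots,a_p)$. If $\gamma_{a_2}+\dots+\gamma_{a_p}=1$, then every $a_1\notin A$ gives a non-resonant tuple. Otherwise every $a_1\in A$ does. Hence $q\ge m^{p-1}\min\{m_0,m-m_0\}$. Also $q\ge m_0^p$. Considering the cases $m_0\le m/2$ and $m_0>m/2$, we get
\begin{equation}\label{eq:q}
 q\ge2^{1-p}m^{p-1}m_0 .
\end{equation}

Fix a small $\eps_0>0$. Suppose first that $m>1-\eps_0$ and $m_0<1/2$. By \eqref{eq:lambdas}, $|\lambda_0^*|$ and $|\lambda_1^*|$ lie between $c|u|$ and $C|u|$. Inserting them in \eqref{eq:test} and using \eqref{eq:q},
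\[
 \cJ_u(\bz,\pi)\ge\cB(m,u)+m_0\bigl(cu^2-C\eps_0u^2-1\bigr).
\]
The constants do not depend on $\eps_0$. So $\cJ_u\ge\cB(m,u)$ once $\eps_0$ is small and $|u|$ is large.

If instead $m\le1-\eps_0$ or $m_0\ge1/2$, then \eqref{eq:crudeJ} gives $\cJ_u\ge u^2/(2(\psi_*-c))$ with $c=c(\eps_0)>0$. For large $|u|$ this exceeds \eqref{eq:Basym}. Hence $I_\mu(u)\ge\min_m\cB(m,u)$. Part (i) gives equality, attained with $\gamma=1/p$. Substituting \eqref{eq:Basym} and $\Omega(u)=\log(p|u|)+o(1)$ in \eqref{eq:Sigma} gives the stated expansion.
\end{proof}

\section{Outlook}

Theorem~\ref{thm:main} and Markov's inequality bound the probability that $\max H_N\ge Nu$ by $\exp\{N\sup_{v\ge u}\Sigma_\mu(v)+o(N)\}$. We have not proved a matching lower bound, since one rare configuration of the couplings may carry many critical points.

\begin{openproblem}
Find the upper-tail large deviation rate of the ground state energy under \ref{A2}, and determine the energies at which it equals $-\Sigma_\mu$.
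\end{openproblem}

\begin{openproblem}
Determine the optimal profiles at intermediate energies, and for laws with $\psi(\infty)=\psi_*>1$. In particular, can two different exponents $\gamma_a$ be necessary?
\end{openproblem}

\appendix

\section{The function \texorpdfstring{$\Psi$}{Psi}}

\begin{lemma}\label{lem:Psi}
The function $\Psi(\cdot,s)$ is nonnegative, convex and $C^1$. Both $\Psi$ and $\partial_\lambda\Psi$ are continuous on $\R\times[-\infty,\infty]$, and $|\partial_\lambda\Psi|\le2\psi_*|\lambda|$. Moreover, $\Lambda''(t)=o(t^2)$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
By \ref{A2}, $\psi$ is continuous on $[-\infty,\infty]$. With $0\le\Psi\le\psi_*\lambda^2/2$, this gives joint continuity of $\Psi$. The function $\Psi(\cdot,s)$ is a rescaling of $\Lambda$, or is quadratic on each half-line, so it is convex and $C^1$. Pointwise convergence of convex $C^1$ functions to a $C^1$ limit forces locally uniform convergence of the derivatives. This gives joint continuity of $\partial_\lambda\Psi$. Convexity gives $|\lambda\,\partial_\lambda\Psi(\lambda,s)|\le\Psi(2\lambda,s)$, and hence the stated bound.

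Fix $\eps\in(0,1)$. Let $X$ be a $\mu$-distributed variable, tilted by $t$ and then centered. For large $|t|$,
\[
 \log\E e^{\pm\eps tX}=t^2\bigl(\Psi(1\pm\eps,t)-\Psi(1,t)\mp\eps\,\partial_\lambda\Psi(1,t)\bigr)\le\psi_*\eps^2t^2 .
\]
So $\Pp(|X|>r)\le2\exp(\psi_*\eps^2t^2-\eps|t|r)$, and $\Lambda''(t)=\E X^2\le C\eps^2t^2+o(1)$.
\end{proof}

\section{Concentration of the smoothed determinant}

The following argument combines Lindeberg replacement with the convex decomposition of Guionnet and Zeitouni \cite{GZ}. Related estimates appear in \cite{BBM,CLS}.

\begin{lemma}\label{lem:esd}
Let $\eta\in[(\log N)^{-2},2(\log N)^{-2}]$. Uniformly in $\sigma\in\SN$ and bounded $u$, for large $N$,
\[
 \Pp\bigl(|\Tr\ell_\eta(W)-N\Omega(u)|>CN\eta\ \text{ or }\ \|J\|>N^p\bigr)\le e^{-N^{7/5}} .
\]
\end{lemma}

\begin{proof}
The bound on $\|J\|$ follows from sub-Gaussianity. Write $W=\sum_IJ_IC_I-pu\,\Id$, where $C_I$ is the compression of $N^{-1/2}\nabla^2x_I$ to $\sigma^\perp$. Then
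\[
 \|C_I\|_{\rm op}\le CN^{-1/2},\qquad\sum_I\|C_I\|_{\rm HS}^2\le CN,\qquad
 \Bigl\|\sum_IJ_IC_I\Bigr\|_{\rm HS}\le CN^{-1/2}\|J\| .
\]
Since $\Tr\ell_\eta(W)=\log|\det(W-i\eta)|$, its third derivative in $J_I$ is at most $2\eta^{-3}\|C_I\|_{\rm HS}^2\|C_I\|_{\rm op}$ in modulus. Replacing the entries by Gaussians one at a time therefore changes its mean by $O(\eta^{-3}\sqrt N)$.

For Gaussian entries, $W+pu\,\Id$ is a GOE matrix. Its expected spectral measure converges to $\rho_{\rm sc}$ at a polynomial rate \cite{Bai}. Also $\int\ell_\eta(t-pu)\,\rho_{\rm sc}(\mathrm dt)=\Omega(u)+O(\eta)$. Hence $\E\Tr\ell_\eta(W)=N\Omega(u)+O(N\eta)$.

Since $\int|\ell_\eta''|\le C/\eta$, the function $\ell_\eta$ is a difference of two convex $C/\eta$-Lipschitz functions. So $\Tr\ell_\eta(W)$ is a difference of two convex $C/\eta$-Lipschitz functions of $J$. Let $J^\sharp_I=J_I\1\{|J_I|>\log N\}$. For small $c$ we have $\E e^{c\|J^\sharp\|^2}\le2$. Thus $\E\|J^\sharp\|\le C$, and $\|J^\sharp\|\le N^{3/4}$ outside an event of probability $2e^{-cN^{3/2}}$. Apply \ref{Tal} to $J-J^\sharp$, with deviation $N^{3/4}$. The failure probability is at most $C\exp(-cN^{3/2}\eta^2/\log^2N)$. All the errors are $o(N\eta)$, and the lemma follows.
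\end{proof}

\end{document}
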